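# Fundamental Limits of Task-Based Analog-to-Digital Converters with Arbitrary Feedback and Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Task-based analog-to-digital converters (ADCs) combine linear analog processing with scalar quantizers to recover a quantity of interest from few bits. Existing analyses optimize a fixed feedforward architecture with linear recovery, and leave open how much a better converter could gain. In this work, we study all converters built from linear circuits and comparators. Sampling, thresholds, feedback and digital recovery are arbitrary, so Sigma-Delta, predictive and successive approximation designs are included. For Gaussian tasks we prove a water-filling converse that exceeds Shannon's rate-distortion function by 0.177 bit per active degree of freedom. At high resolution the unavoidable loss lies between 1.07 dB and 2.07 dB. For white tasks and budgets of up to one bit per degree of freedom, we determine the minimum distortion exactly, and show that one-bit sub-Nyquist sampling attains it. For every spectrum and every budget, a filter bank with uniform quantizers and linear recovery needs at most 25% more bits than the best converter. Our method also shows that, for memoryless log-concave sources, binary tree-structured vector quantizers of any dimension obtain less than 0.47 dB of the 1.53 dB space-filling gain.

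## I. Introduction

Common ADCs are assembled from two kinds of analog components. Linear circuits filter, hold and subtract signals, and comparators turn the results into bits. The cost of a converter grows with the number of bits that it produces. When a signal is acquired for a specific task, the basic question is therefore how accurately such hardware can recover the task at a given bit rate.

This question has mostly been studied for one architecture, consisting of a linear analog stage, scalar quantizers and a linear digital stage. Neuhaus, Shlezinger, Dörpinghaus, Eldar and Fettweis [1], building on [2], optimized its filters for continuous-time inputs. They modeled the quantizers as dithered and never overloaded, and chose the number of ADCs, the sampling rate and the resolution numerically. Feedback was excluded. The work [3] treated non-dithered quantizers whose inputs are uncorrelated. For sign quantizers, a white Gaussian source and linear recovery, [4] found the optimal normalized distortion $1-2\rho/\pi$ at $\rho\le1$ bits per entry. These results do not limit converters with feedback or nonlinear recovery.

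A limit that applies to all converters is the indirect distortion-rate function [5], [6], but the codes that attain it are unconstrained vector quantizers. At high resolution, a loss of 1.53 dB is known for scalar quantizers [7] and for causal codes [8]. Those arguments do not apply when each comparator may see an adaptively chosen mixture of arbitrarily many coordinates. Such converters include the binary tree-structured vector quantizers, whose loss has been estimated heuristically [9], [10]. Quantization with a limited number of comparators was studied numerically in [11], where the high-dimensional limit was left open. Finally, [12] proved a sharp $2/\pi$ law for adaptive one-bit measurements in a different problem, in which every bit is computed from a fresh noisy sample of a scalar parameter.

In this work, we bound the performance of the entire class of converters made of linear circuits and comparators. We obtain three main results.

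1. Every such converter needs at least 0.177 bit per active degree of freedom beyond Shannon's bound. The penalty does not shrink as the block length or the rate grows.
2. The distortion $1-2\rho/\pi$ is optimal in the entire class. For white Gaussian sources, this solves the comparator-limited problem of [11] whenever there are at most as many comparators as dimensions.
3. For every Gaussian task, feedforward converters with uniform quantizers and linear recovery are within 25% of the optimal bit rate.

The main tool is an inequality for a single comparison. We reveal a noisy copy of the input, and show that the information a comparison shares with this copy, plus a multiple of the estimation gain it adds to the copy, never exceeds one bit. Auxiliary Gaussian observations are a classical device [13], [14], and their use to strengthen log-concavity is familiar from stochastic localization [15]. To our knowledge, the inequality itself is new.

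Section II describes the signals and the converters. Section III presents the bounds, their consequences for design, and their asymptotic behavior. Section IV evaluates them, and Section V concludes. The longer proofs are collected in the appendix.

We write $\phi$ and $Q$ for the standard Gaussian density and tail function, and $a^+=\max(a,0)$. Mutual information $I$, differential entropy $h$ and the binary entropy function $H$ are in nats, while rates are in bits. Two constants appear throughout:
$$
\beta=\frac{15}{16},\qquad c=\frac{e^{2\beta-1}}{2\beta}=1.2794\ldots \tag{1}
$$
They satisfy $\frac12\log_2c>0.177$ and $10\log_{10}c>1.07$.

## II. System Model

### A. Signal Model

We use the signal model of [1] with Gaussian statistics. The input $\mathbf x(t)\in\mathbb R^M$ is a zero-mean stationary Gaussian process with integrable power spectral density (PSD) $\mathbf C_{\mathbf x}(f)$. Let $\mathcal G$ be the closed linear span in $L^2$ of all the variables $x_m(t)$.

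The task is zero-mean and jointly Gaussian with the input, and $\tilde{\mathbf s}$ is its conditional mean given the input. The mean squared error (MSE) of any estimate is the error of $\tilde{\mathbf s}$ plus the error in recovering $\tilde{\mathbf s}$ [5]. We call the second term the *distortion*. Two kinds of task are treated together.

- A *task vector* $\tilde{\mathbf s}\in\mathbb R^N$ has covariance eigenvalues $\lambda_k$. We write $\langle g(\lambda)\rangle=\sum_kg(\lambda_k)$ and set $T=1$.
- A *task process* $\tilde{\mathbf s}(t)=(\boldsymbol\Gamma*\mathbf x)(t)\in\mathbb R^N$ is recovered on an interval $[0,T]$. Its PSD $\mathbf S=\boldsymbol\Gamma\mathbf C_{\mathbf x}\boldsymbol\Gamma^H$ is integrable and has eigenvalues $\lambda_k(f)$. We write $\langle g(\lambda)\rangle=\int_{\mathbb R}\sum_kg(\lambda_k(f))\,df$.

The task has power $\langle\lambda\rangle$ and $W=\langle1_{\{\lambda>0\}}\rangle$ degrees of freedom, counted per second for a process. It is *white* if all its nonzero eigenvalues are equal. The largest eigenvalue is $\lambda_{\max}$, understood as an essential supremum for a process.

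In both cases we use the Karhunen–Loève expansion
$$
\tilde{\mathbf s}=\sum_i\sqrt{\nu_i}\,X_i\,\mathbf e_i. \tag{2}
$$
Here the $\mathbf e_i$ are orthonormal, the $X_i\in\mathcal G$ are independent standard Gaussians, $\nu_i>0$, and $\sum_i\nu_i=T\langle\lambda\rangle$.

### B. Sampling and Quantization Operation

A *converter* is a binary tree in which every internal node carries a variable $\xi\in\mathcal G$ and a threshold $\tau$. At that node the converter outputs the bit $1_{\{\xi>\tau\}}$ and moves to the corresponding child. It stops at a leaf. We denote the output string by $Z$ and its length by $L$.

The tree may depend on a random seed that is independent of the signals and known to the digital processor. This accounts for dither and time-sharing. Our lower bounds also cover additive circuit noise, since revealing the noise can only help.

A $b$-bit scalar quantizer with interval cells amounts to $b$ comparisons, by binary search. Thus $K$ ADCs with sampling rate $f_{\rm s}$ and resolution $b$ make $Kf_{\rm s}b$ comparisons per second, which is the rate used in [1]. Feeding earlier decisions back through a linear circuit only changes later thresholds, so Sigma-Delta, predictive and pipelined ADCs are included. The analog filters may even be noncausal, time-varying and retuned after every bit.

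### C. Problem Formulation

The estimate $\hat{\mathbf s}$ is an arbitrary function of $Z$ and the seed. The rate is $\mathbb E[L]/T$. The distortion is $\mathbb E\|\tilde{\mathbf s}-\hat{\mathbf s}\|^2/T$, with the norm of $L^2[0,T]$ for a process. We seek $D(R)$, the infimum of the distortion over all converters of rate at most $R$, all estimates and, for a process, all $T$.

We compare $D(R)$ with two benchmarks. The first is Shannon's function $D_{\rm S}(R)$, with inverse $R_{\rm S}(D)$. It is given by reverse water-filling [5], [6]:
$$
D=\langle\min(\lambda,\theta)\rangle,\qquad R=\big\langle\tfrac12(\log_2(\lambda/\theta))^+\big\rangle .
$$

The second, $D_{\rm U}(R)$, is the infimum over *uniform transform converters*. These apply a non-dithered uniform mid-rise quantizer to each $X_i$ and insert the outputs into (2). The resolution of each coefficient may be time-shared between two consecutive integers, and resolution zero discards the coefficient. Clearly $D_{\rm S}\le D\le D_{\rm U}$.

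## III. Limits of Task-Based ADCs

We state the bounds in Subsection III-A and draw design conclusions in Subsection III-B. Subsection III-C treats low and high rates, and Subsection III-D discusses the scope of the results.

### A. Main Results

We begin with the finite-dimensional inequalities behind all our lower bounds.

**Proposition 1.** *Let $\mathbf X\in\mathbb R^n$ have density $e^{-\mathbf x^T\boldsymbol\Omega_0\mathbf x/2}g(\mathbf x)$, where $\boldsymbol\Omega_0\succeq0$ and $g$ is log-concave. Let $\mathbf Y=\mathbf A\mathbf X+\mathbf V$, with $\mathbf V$ standard Gaussian and independent of $\mathbf X$, and assume $\boldsymbol\Omega=\boldsymbol\Omega_0+\mathbf A^T\mathbf A\succ0$. For an observation $U$, put*
$$
\mathcal E(U)=\mathbb E\big\|\boldsymbol\Omega^{1/2}(\mathbf X-\mathbb E[\mathbf X|U])\big\|^2 .
$$
*Then every deterministic tree of linear threshold tests on $\mathbf X$ satisfies*
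$$
\mathcal E(\mathbf Y)-\mathcal E(\mathbf Y,Z)\le\tfrac2\pi\,\mathbb E[L], \tag{3}
$$
$$
I(Z;\mathbf Y)+\beta\big(\mathcal E(\mathbf Y)-\mathcal E(\mathbf Y,Z)\big)\le\mathbb E[L]\ln2. \tag{4}
$$

*Proof:* See Appendix A. ∎

Without its second term, (4) holds for every source code. The second term is the price of using hyperplanes. A hyperplane that divides a log-concave distribution evenly must pass close to a proportionate share of its mass. A noisy copy of the input then leaves the outcome more uncertain than it would for an ideal code.

Optimizing the noise level in each coordinate leads to the function
$$
r(d)=\begin{cases}\frac12\log_2(c/d),&0\le d\le\frac1{2\beta},\\[2pt] \beta(1-d)/\ln2,&\frac1{2\beta}\le d\le1.\end{cases} \tag{5}
$$
The linear piece is tangent to the logarithmic one, so $r$ is convex and decreasing.

**Theorem 1.** *For any converter, let $d_i$ be the minimum MSE in estimating $X_i$ from $Z$ and the seed. Then*
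$$
\mathbb E[L]\ge\sum_ir(d_i). \tag{6}
$$
*Consequently, for all $\theta>0$ and $R\ge0$,*
$$
D(R)\ge D_\theta+2\theta\,(R_\theta-R)\ln2, \tag{7}
$$
*where*
$$
D_\theta=\big\langle\theta\,1_{\{\lambda>2\beta\theta\}}+\lambda\,1_{\{\lambda\le2\beta\theta\}}\big\rangle,\qquad
R_\theta=\Big\langle1_{\{\lambda>2\beta\theta\}}\,\tfrac12\log_2\frac{c\lambda}\theta\Big\rangle .
$$

*Proof:* See Appendix C. ∎

This differs from Shannon's water-filling in two ways. A mode is active only if it exceeds the water level by a factor $15/8$, and every active mode pays a fixed penalty.

**Corollary 1.** *A converter with distortion at most $D_\theta$ has rate*
$$
R\ge R_{\rm S}(D_\theta)+0.177\,\langle1_{\{\lambda>2\beta\theta\}}\rangle .
$$
*For a white task, $D(R)\ge c\,D_{\rm S}(R)$ whenever $R\ge0.632\,W$.*

*Proof:* By (7), $R\ge R_\theta$. The allocation defining $D_\theta$ is admissible in Shannon's problem, where it costs $\frac12\log_2c$ less per active mode. For a white task with eigenvalue $\lambda_0>2\beta\theta$, we have $D_\theta=W\theta=c\,D_{\rm S}(R_\theta)$. As $\theta$ varies, $R_\theta/W$ takes every value above $r(8/15)=0.6311\ldots$ ∎

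Under tight budgets the problem can be solved exactly.

**Theorem 2.** *If $\lambda_{\max}<\infty$, then*
$$
D(R)\ge\langle\lambda\rangle-\tfrac2\pi\lambda_{\max}R . \tag{8}
$$
*For $R\le\langle1_{\{\lambda=\lambda_{\max}\}}\rangle$ equality holds, and sign quantizers with linear recovery suffice. In particular, a white task has*
$$
D(R)=\langle\lambda\rangle\Big(1-\frac{2R}{\pi W}\Big),\qquad0\le R\le W .
$$

*Proof:* See Appendix D. ∎

For all other spectra and budgets, (6) determines the optimal rate within a factor $5/4$.

**Theorem 3.** *For every task and every $R\ge0$,*
$$
D_{\rm U}(1.25R)\le D(R)\le D_{\rm U}(R).
$$

*Proof:* See Appendix E. ∎

### B. Practical Design Guidelines

For a task process, a uniform transform converter consists of a bank of time-invariant filters sampled every $T$ seconds, uniform quantizers, and a linear recovery filter. This is the architecture of [1], except that the branches may outnumber the inputs and may have different resolutions. By Theorem 3, oversampling, noise shaping, prediction, nonuniform thresholds and nonlinear recovery can together save at most one fifth of its bits.

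Theorem 2 also identifies a globally optimal triplet $(K,f_{\rm s},b)$.

**Corollary 2.** *Let $\mathbf S(f)$ be constant on $|f|\le f_{\rm nyq}/2$ and zero elsewhere. For $R\le f_{\rm nyq}$, the configuration $(K,f_{\rm s},b)=(1,R,1)$ attains $D(R)$.*

*Proof:* Project $\tilde{\mathbf s}(t)$ onto a leading eigenvector of $\mathbf S$ and keep the band $|f|\le R/2$. This component has power $\lambda_{\max}R$ and is independent of the remainder. Its samples at rate $R$ are independent. Their signs, scaled and interpolated, recover the fraction $2/\pi$ of its power, which meets (8). ∎

The matched filtering example of [1] has this form, with $f_{\rm nyq}=400$ MHz. The dithered model used there never selected $b=1$. Without dither, a single one-bit ADC is optimal among all converters up to 400 Mbit/s.

### C. Asymptotic Analysis

At low rates, the loss relative to Shannon's bound is the same for all bounded spectra.

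**Lemma 1.** *If $0<\lambda_{\max}<\infty$, then $(\langle\lambda\rangle-D(R))/R\to\frac2\pi\lambda_{\max}$ as $R\to0$.*

*Proof:* See Appendix D. ∎

The corresponding limit for $D_{\rm S}$ is $2\lambda_{\max}\ln2$. The best converter therefore needs $\pi\ln2\approx2.18$ times as many bits as an ideal code in this regime.

**Lemma 2.** *If the nonzero eigenvalues are bounded away from zero, then for all sufficiently large $R$,*
$$
c\,D_{\rm S}(R)\le D(R)\le1.61\,D_{\rm S}(R).
$$

*Proof:* See Appendix F. ∎

The high-resolution loss thus lies between 1.07 dB and 2.07 dB. The lower bound does not depend on Gaussianity.

**Theorem 4.** *Let $\mathbf X\in\mathbb R^n$ have a log-concave density. If a deterministic tree of linear threshold tests allows $\mathbf X$ to be recovered with MSE at most $nD$, then*
$$
\mathbb E[L]\ln2\ge h(\mathbf X)-\frac n2\ln(2\pi eD)+\frac n2\ln c-\eta, \tag{9}
$$
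*where $\eta=h(\mathbf X+\sqrt{7D/8}\,\mathbf V)-h(\mathbf X)$ and $\mathbf V$ is an independent standard Gaussian vector. For i.i.d. entries, $\eta/n$ does not depend on $n$ and tends to zero with $D$.*

*Proof:* See Appendix F. ∎

The first two terms on the right of (9) are the Shannon lower bound. Scalar quantization of a uniform source shows that $c$ cannot be replaced by any constant above $\pi e/6=1.423\ldots$, which is 1.53 dB.

Each nearest-neighbor decision of a binary tree-structured vector quantizer is a linear threshold test. With rate measured by expected depth, such quantizers therefore gain less than 0.47 dB over cubic cells at high resolution, for every i.i.d. log-concave source and in every dimension. By comparison, the lattice $E_8$ gains 0.65 dB [16], and high-dimensional lattices approach the full 1.53 dB [17].

### D. Discussion

As in [1], the rate is counted at the output of the quantizers. A system that digitizes finely and then compresses in software can approach $D_{\rm S}$ in terms of stored bits, but our bounds still apply to the bits that its ADCs generate. Nonlinear analog operations ahead of the comparators fall outside the model, because they can create nonconvex cells.

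We do not determine $D(R)$ exactly outside the range of Theorem 2. The value $\beta=15/16$ was chosen so that the numerical part of the proof fits in two short tables, and we do not claim that it is optimal. It remains open whether the best constant in (9) is $\pi e/6$, that is, whether trees obtain any space-filling gain at all.

## IV. Numerical Results

Table I evaluates the bounds for a white task, with distortions normalized by $\langle\lambda\rangle$. The lower bound is the better of Theorems 1 and 2. The achieved values are those of Appendix E. The last column is a lower bound on the rate that any converter needs to match the achieved value.

**Table I.** Bounds for a white task.

| $R/W$ | Shannon | Lower bound | Uniform quantizers | $R/W$ needed to match |
|---|---|---|---|---|
| 0.25 | 0.7071 | 0.8408 | 0.8408 | 0.25 |
| 0.5 | 0.5000 | 0.6817 | 0.6817 | 0.5 |
| 1 | 0.2500 | 0.3634 | 0.3634 | 1 |
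| 2 | 0.0625 | 0.0799 | 0.1189 | 1.71 |
| 3 | 0.0156 | 0.0199 | 0.0375 | 2.54 |
| 4 | 0.0039 | 0.0049 | 0.0116 | 3.39 |

Up to one bit per degree of freedom, the entire gap to Shannon's bound is unavoidable. At two bits, no converter can save as much as 0.3 bit per degree of freedom over plain uniform quantization.

## V. Conclusions

We derived limits on task-based acquisition that hold for all converters made of linear circuits and comparators. These converters stay a fixed distance from Shannon's bound, whatever their block length, feedback and recovery algorithm. Their optimal distortion is known exactly for white tasks up to one bit per degree of freedom. For every Gaussian task, filter banks with uniform quantizers come within 25% of their optimal rate.

## Appendix

### A. Proof of Proposition 1

We use two published results.

- *Prékopa's theorem* [18]: integrating a log-concave function over some of its variables gives a log-concave function.
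- *The contraction theorem* [19], in one dimension: a probability density of the form $\phi$ times a log-concave function is the image of $\phi$ under a nondecreasing 1-Lipschitz map.

For $x=Q(t)$, define
$$
G(x)=\frac{\phi(t)^2}{x(1-x)},\qquad\psi(x)=\beta G(x)-H(x),
$$
with $G(0)=G(1)=0$. Both functions are symmetric about $1/2$.

Let $\mu(t)=\phi(t)/Q(t)-t>0$ be the mean excess of a standard Gaussian $U$ over $t$. Differentiation gives
$$
\mu'(t)=(t+\mu(t))\mu(t)-1=-\operatorname{Var}(U\,|\,U>t)\in(-1,0). \tag{A1}
$$
Hence $\frac d{dt}\ln G(Q(t))=\mu(t)-\mu(-t)<0$ for $t>0$. So $G$ increases on $[0,1/2]$, and $G\le G(1/2)=2/\pi$.

The first lemma is a standard estimate from Gaussian isoperimetry (cf. [20]).

**Lemma 3.** *Let $\mathbf X$ have density $e^{-\|\mathbf x\|^2/2}$ times a log-concave function. Let $B\in\{0,1\}$ be jointly distributed with $\mathbf X$, with mean $p$. Then $\mathbb E\|\mathbb E[\mathbf X|B]-\mathbb E\mathbf X\|^2\le G(p)$.*

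*Proof:* Assume $p=Q(t)\in(0,1)$. The left side equals $\|\operatorname{Cov}(\mathbf X,B)\|^2/(p(1-p))$. For a unit vector $\mathbf u$, the two results above show that $\mathbf u^T\mathbf X$ has the law of $\gamma(U)$, with $\gamma$ nondecreasing and 1-Lipschitz. Therefore
$$
\operatorname{Cov}(\mathbf u^T\mathbf X,B)\le\operatorname{Cov}(\gamma(U),1_{\{U>t\}})\le\operatorname{Cov}(U,1_{\{U>t\}})=\phi(t).
$$
The first step holds because an upper tail maximizes the covariance among events of probability $p$. The second holds because $u-\gamma(u)$ is nondecreasing. ∎

The next lemma is the central step. It cannot be proved by bounding $\psi$ pointwise, since $\psi$ is positive near $0$ and $1$.

**Lemma 4.** *Let $F_0$, $F_1$ and $F=F_0+F_1$ be nonnegative log-concave functions with $\int F=1$. Let $\mathbf Y$ have density $F$, and put $P=F_1(\mathbf Y)/F(\mathbf Y)$ and $p=\mathbb E[P]$. Then*
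$$
\mathbb E[\psi(P)]\le2(p-\tfrac12)^2 .
$$

Its proof uses the following one-variable estimate, which is established in Appendix B.

**Lemma 5.** *Let $a=0.096$. There is a bounded function $w$ on $[0,\infty)$ that is nondecreasing on $[0,1]$, nonincreasing on $[1,\infty)$ and tends to zero, such that $\int_0^\infty w^+\le0.1$ and*
$$
\psi(x)\le2x\Big(-a+\int_0^{\ln\frac1{2x}}w(v)e^v\,dv\Big),\qquad0<x\le\tfrac12, \tag{A2}
$$
$$
\int_0^{\bar v}w(v)\,dv+\frac1{\bar v}\int_0^{\bar v}v\,w^+(v)\,dv\le a,\qquad\bar v>0. \tag{A3}
$$

*Proof of Lemma 4:* We show that
$$
J:=\mathbb E\big[\psi(P)1_{\{P<1/2\}}\big]\le2\big((\tfrac12-p)^+\big)^2. \tag{A4}
$$
Adding the same bound for $1-P$ and using $\psi(1/2)<0$ then proves the lemma. We may assume $p>0$.

Define
$$
\alpha(v)=\mathbb E\min(1,2e^vP)=\int\min\big(F(\mathbf y),2e^vF_1(\mathbf y)\big)\,d\mathbf y .
$$
The integrand is log-concave in $(v,\mathbf y)$, so $\alpha$ is log-concave. It is also positive, nondecreasing, Lipschitz and at most one. Its right derivative is
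$$
\alpha'(v)=\mathbb E\big[2e^vP\,1_{\{2e^vP<1\}}\big].
$$
By (A2) and Fubini's theorem,
$$
J\le-a\,\alpha'(0)+\int_0^\infty w(v)\alpha'(v)\,dv. \tag{A5}
$$

Put $\alpha_0=\alpha(0)$ and $\kappa=\ln(\alpha(1)/\alpha_0)$. If $\kappa=0$, then $\alpha$ is constant on $[0,\infty)$ and $J\le0$. Otherwise let $\bar\alpha(v)=\min(1,\alpha_0e^{\kappa v})$. Log-concavity gives
$$
\alpha'(0)\ge\kappa\alpha_0,\qquad\alpha\ge\bar\alpha\ \text{ on }[0,1],\qquad\alpha\le\bar\alpha\ \text{ on }[1,\infty).
$$
Integration by parts and the shape of $w$ yield
$$
\int_0^\infty w\,(\alpha-\bar\alpha)'\,dv=-\int_0^\infty(\alpha-\bar\alpha)\,dw\le0 .
$$
We may therefore replace $\alpha$ by $\bar\alpha$ in (A5).

Let $\bar v=\kappa^{-1}\ln(1/\alpha_0)$. On $[0,\bar v]$, convexity gives $1\le e^{\kappa v}\le1+(\alpha_0^{-1}-1)v/\bar v$. Using (A3) and then $\int w^+\le0.1$, we obtain
$$
J\le\kappa\alpha_0\Big(-a+\int_0^{\bar v}w\,dv+\frac{\alpha_0^{-1}-1}{\bar v}\int_0^{\bar v}v\,w^+dv\Big)\le0.1\,\kappa\,(1-2\alpha_0)^+. \tag{A6}
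$$

There are three cases.

- If $\alpha_0\ge1/2$, then $J\le0$.
- If $0.05\le\alpha_0<1/2$, note that $\alpha_0\ge p+\alpha'(0)/2\ge p+\kappa\alpha_0/2$. Hence
$$
2(\tfrac12-p)^2\ge2\big(\tfrac12-\alpha_0+\tfrac12\kappa\alpha_0\big)^2\ge2\kappa\alpha_0(1-2\alpha_0),
$$
which is at least the right side of (A6).
- If $\alpha_0<0.05$, then $p<0.05$ and the right side of (A4) exceeds $0.4$. On the other hand, (A2) gives $\psi\le\int w^+\le0.1$.

This proves (A4). ∎

We now prove the proposition, first for a finite tree. Fix an internal node of positive probability and condition on reaching it. This restricts $\mathbf X$ to a convex polyhedron. The bit $B$ produced at the node splits the polyhedron into two convex parts.

Let $F_b(\mathbf y)$ be the conditional joint density of $\mathbf Y$ and $B=b$. By Prékopa's theorem, $F_0$, $F_1$ and $F_0+F_1$ are log-concave. With $P$ and $p$ as in Lemma 4,
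$$
I(B;\mathbf Y)=H(p)-\mathbb E[H(P)].
$$

Given also $\mathbf Y=\mathbf y$, the density of $\mathbf X$ is $e^{-\mathbf x^T\boldsymbol\Omega\mathbf x/2}$ times a log-concave function. Lemma 3, applied to $\boldsymbol\Omega^{1/2}\mathbf X$, shows that observing $B$ lowers the conditional value of $\mathcal E$ by an amount
$$
\Delta\le\mathbb E[G(P)]\le2/\pi .
$$
Lemma 4 and Pinsker's inequality give
$$
I(B;\mathbf Y)+\beta\Delta\le H(p)+\mathbb E[\psi(P)]\le H(p)+2(p-\tfrac12)^2\le\ln2 .
$$

Multiply the last two inequalities by the probability of the node and sum over all internal nodes. These probabilities sum to $\mathbb E[L]$. The information terms sum to $I(Z;\mathbf Y)$ by the chain rule, and the decrements telescope. This proves (3) and (4).

For an infinite tree with $\mathbb E[L]<\infty$, truncate at depth $k$ and let $k\to\infty$. The mutual information increases to its limit, and the errors converge by martingale convergence. ∎

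### B. Proof of Lemma 5

*Shape of $\psi$.* Let $x=Q(t)\le1/2$. As a function of $x$, the quantity $\phi(t)$ has first derivative $t$ and second derivative $-1/\phi(t)$. Differentiating $G=\phi^2/x+\phi^2/(1-x)$ twice gives
$$
x(1-x)\psi''(x)=2\beta\big(m(t)-\tfrac7{15}\big),\qquad m(t)=(1-x)\mu(t)^2+x\,\mu(-t)^2 .
$$
By the Cauchy–Schwarz inequality,
$$
m(t)\ge x(1-x)\big(\mu(t)+\mu(-t)\big)^2=G(x).
$$
We need four facts.

(a) *$\psi$ is convex on $[Q(0.9),1/2]$.* There $G\ge G(Q(0.9))>0.471>7/15$.

(b) *On $[Q(1.25),Q(0.9)]$, $\psi$ exceeds its chord by less than $0.00175$.* There $G>0.353$ and $x(1-x)>0.0944$, so $\psi''\ge-2.26$. The interval is shorter than $0.0785$, and $2.26\cdot0.0785^2/8<0.00175$.

(c) *$\psi$ is concave on $(0,Q(1.25)]$.* We have $m(t)\le\mu(t)^2+x\mu(-t)^2$, and the first term decreases in $t$. By (A1) and $\mu(-t)>t$, the logarithmic derivative of the second term is at most $-(t+\mu(t))+2/t$. For $t\ge1.25$ this is below $-1.72+1.6<0$. At $t=1.25$ the two terms sum to less than $0.453<7/15$.

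(d) *For $t\ge1$, $\psi-x\psi'\le x$.* Indeed, $H-xH'=-\ln(1-x)\ge x$, and
$$
G-xG'=2x(t+\mu(t))\mu(t)+\frac{x\phi(t)}{1-x}\Big(\mu(t)-t-\frac{\phi(t)}{1-x}\Big)\le2x
$$
by (A1) and $\mu(t)\le\mu(0)<1$.

*The majorant.* Table II lists values and tangents of $\psi$. The slopes follow from
$$
\psi'(x)=\beta\big(2t\Lambda-(1-2x)\Lambda^2\big)-\ln\frac{1-x}x,\qquad\Lambda=\frac{\phi(t)}{x(1-x)} .
$$
Entries are rounded, and every comparison below holds with a margin larger than the rounding error.

**Table II.** Values and tangents of $\psi$.

| $t$ | $Q(t)$ | $\psi(Q(t))$ | Tangent |
|---|---|---|---|
| 0 | 0.500000 | −0.096316 | |
| 0.5 | 0.308538 | −0.073246 | |
| 0.9 | 0.184060 | −0.035522 | |
| 1.25 | 0.105650 | −0.006321 | |
| 1.5 | 0.066807 | 0.006951 | $0.026955-0.29943x$ |
| 2 | 0.022750 | 0.014363 | $0.012787+0.06929x$ |
| 2.5 | 0.006210 | 0.008930 | $0.004153+0.76927x$ |
| 3 | 0.001350 | 0.003390 | $0.000986+1.78097x$ |

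Table III defines seven lines $\ell_k$ with exact coefficients. Let $x_0=1/2$ and $x_7=0.001$, and for $1\le k\le6$ let $x_k$ be the point where $\ell_k$ meets $\ell_{k+1}$. Put $v_k=\ln(1/(2x_k))$. Define
$$
\bar\psi=\ell_k\ \text{ on }[x_k,x_{k-1}],\qquad\bar\psi(x)=x\big(2.79+\ln(x_7/x)\big)\ \text{ on }(0,x_7],
$$
$$
w=\ell_k(0)\ \text{ on }[v_{k-1},v_k),\qquad w(v)=\tfrac12e^{-v}\ \text{ on }[v_7,\infty).
$$

**Table III.** The majorant and its integrals.

| $k$ | $\ell_k(x)$ | $x_k$ | $v_k$ | $\int_0^{v_k}w$ | $\int_0^{v_k}vw^+$ | Left side of (A3) at $v_k$ |
|---|---|---|---|---|---|---|
| 1 | $-0.036-0.12x$ | 0.31111 | 0.4745 | −0.01708 | 0 | −0.0171 |
| 2 | $0.020-0.30x$ | 0.20857 | 0.8743 | −0.00908 | 0.00539 | −0.0029 |
| 3 | $0.0346-0.37x$ | 0.10556 | 1.5554 | 0.01448 | 0.03402 | 0.0364 |
| 4 | $0.027-0.298x$ | 0.03859 | 2.5617 | 0.04165 | 0.08996 | 0.0768 |
| 5 | $0.0128+0.07x$ | 0.01229 | 3.7062 | 0.05630 | 0.13587 | 0.0930 |
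| 6 | $0.0042+0.77x$ | 0.00314 | 5.0713 | 0.06203 | 0.16103 | 0.0938 |
| 7 | $0.001+1.79x$ | 0.00100 | 6.2146 | 0.06318 | 0.16748 | 0.0901 |

We check that $\psi\le\bar\psi$ on three ranges.

- On $[Q(1.25),1/2]$ we have $\bar\psi=\max(\ell_1,\ell_2,\ell_3)$. By (a) and Table II, $\psi\le\ell_1$ on $[Q(0.5),1/2]$ and $\psi\le\ell_2$ on $[Q(0.9),Q(0.5)]$. At both ends of $[Q(1.25),Q(0.9)]$ we have $\ell_3-\psi>0.0018$, so (b) gives $\psi\le\ell_3$ there.
- On $(0,Q(1.25)]$, fact (c) places $\psi$ below the four tangents. On this interval $\ell_3$ and $\ell_4$ lie above the first tangent, and $\ell_5,\ell_6,\ell_7$ lie above the other three, respectively. This covers $[x_7,Q(1.25)]$.
- On $(0,x_7]$, fact (d) gives $(\psi/x)'\ge-1/x$. Integrating and using $\psi(x_7)\le\ell_7(x_7)=2.79x_7$ covers the rest.

The function $\bar\psi$ is continuous, and $\bar\psi(1/2)=-a$. With $x=\frac12e^{-v}$ we have $\bar\psi-x\bar\psi'=w(v)$, and therefore $\frac d{dv}(\bar\psi/x)=2w(v)e^v$. So $\bar\psi$ equals the right side of (A2), which proves (A2).

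*Properties of $w$.* The required monotonicity holds because the intercepts $\ell_k(0)$ increase up to $k=3$ and then decrease, and $v_2<1<v_3$. Also $\int w^+<0.082$.

On $(0,v_1]$ the left side of (A3) is negative. On each later interval $[v_{k-1},v_k]$ it has the form $C_1+\frac32\ell_k(0)\bar v+C_2/\bar v$ with $\ell_k(0)>0$. This is convex if $C_2\ge0$ and increasing otherwise, so its maximum is at an endpoint. By Table III it is below $0.094$.

Beyond $v_7$, the two integrals grow by at most $0.001$ and $0.001(v_7+1)$. The left side is then at most $0.0642+0.1748/v_7<0.093$. This proves (A3). ∎

### C. Proof of Theorem 1

Consider first a deterministic finite tree. Extend finitely many of the $X_i$ to an orthonormal family $\mathbf X=(X_1,\dots,X_n)$ in $\mathcal G$ whose span contains all variables tested by the tree. Let $d_i$ be the minimum MSE of each entry given $Z$.

Apply (4) with $\boldsymbol\Omega_0=\mathbf I$ and $Y_i=\sqrt{s_i}X_i+V_i$, where $s_i\ge0$. Then $\boldsymbol\Omega=\operatorname{diag}(1+s_i)$ and $\mathcal E(\mathbf Y)=n$. Put
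$$
u_i=\frac{(1+s_i)d_i}{1+s_id_i}.
$$
Since $\mathbb E\operatorname{Var}(Y_i|Z)=1+s_id_i$, the maximum entropy bound gives
$$
I(Z;\mathbf Y)\ge\sum_i\frac12\ln\frac{1+s_i}{1+s_id_i}=\sum_i\frac12\ln\frac{u_i}{d_i}.
$$
Estimating $X_i-\mathbb E[X_i|Z]$ linearly from $Y_i-\sqrt{s_i}\,\mathbb E[X_i|Z]$ has error $d_i/(1+s_id_i)$. Hence $\mathcal E(\mathbf Y,Z)\le\sum_iu_i$, and
$$
\mathbb E[L]\ln2\ge\sum_i\Big(\frac12\ln\frac{u_i}{d_i}+\beta(1-u_i)\Big).
$$
Choose $s_i$ so that $u_i=\max(d_i,1/(2\beta))$. The $i$th term becomes $r(d_i)\ln2$. As $r\ge0$, we may drop the added coordinates and then let the number of retained coefficients grow. This proves (6) for finite trees.

For an infinite tree, truncate at depth $k$. The errors decrease to $d_i$ by martingale convergence, so (6) persists. For a random tree, condition on the seed and use the convexity of $r$.

To pass to the spectrum we use Szegő's theorem [21] in the following form. We include the short argument because the PSD is matrix-valued and possibly unbounded.

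**Lemma 6.** *For a task process, $\nu_i\le\lambda_{\max}$ for all $i$ and $T$. If $g$ is Lipschitz on $[0,\infty)$ and $g(\lambda)$ is proportional to $\lambda$ near zero, then $T^{-1}\sum_ig(\nu_i)\to\langle g(\lambda)\rangle$ as $T\to\infty$.*

*Proof:* The $\nu_i$ are the nonzero eigenvalues of $\Pi\mathcal S\Pi$, where $\mathcal S$ is the Fourier multiplier $\mathbf S(f)$ and $\Pi$ is restriction to $[0,T]$. This gives the first claim.

Suppose that $\mathbf S$ is bounded. The autocovariance $\mathbf C(\tau)$ of the task is then square integrable, so
$$
\|(1-\Pi)\mathcal S\Pi\|_{\rm HS}^2=\int\min(|\tau|,T)\,\|\mathbf C(\tau)\|_F^2\,d\tau=o(T).
$$
In $\operatorname{tr}(\Pi\mathcal S^k\Pi)=T\langle\lambda^k\rangle$, insert $\Pi+(1-\Pi)$ between consecutive factors. Every term other than $(\Pi\mathcal S\Pi)^k$ contains both $(1-\Pi)\mathcal S\Pi$ and its adjoint, and so has trace $o(T)$. This proves the claim for powers. Uniform polynomial approximation of $g(\lambda)/\lambda$ on $[0,\lambda_{\max}]$ proves it for $g$.

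In general, clip the eigenvalues of $\mathbf S(f)$ at a level $\bar\lambda$. No $\nu_i$ increases, and their sum falls by $T\langle(\lambda-\bar\lambda)^+\rangle$. Both sides of the claim thus change by at most $\operatorname{Lip}(g)\langle(\lambda-\bar\lambda)^+\rangle$, which vanishes as $\bar\lambda\to\infty$. ∎

Now let $j(\lambda)=\min_{0\le d\le1}\big(\lambda d+2\theta\,r(d)\ln2\big)$. From (5),
$$
j(\lambda)=\begin{cases}\lambda,&\lambda\le2\beta\theta,\\ \theta+\theta\ln(c\lambda/\theta),&\lambda>2\beta\theta.\end{cases}
$$
A converter of rate at most $R$ has distortion $D\ge T^{-1}\sum_i\nu_id_i$. By (6),
$$
D+2\theta R\ln2\ge T^{-1}\sum_ij(\nu_i).
$$
For a task vector, the right side is $\langle j(\lambda)\rangle=D_\theta+2\theta R_\theta\ln2$. For a process, repeating the converter on consecutive blocks preserves its rate and distortion. We may therefore let $T\to\infty$ and apply Lemma 6. This proves (7). ∎

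### D. Proof of Theorem 2 and Lemma 1

Repeat the reduction of Appendix C, using (3) with $\mathbf A=\mathbf 0$ and $\boldsymbol\Omega=\mathbf I$. This gives
$$
\sum_i(1-d_i)\le\tfrac2\pi\mathbb E[L].
$$
Since $\nu_i\le\lambda_{\max}$ and $\sum_i\nu_i=T\langle\lambda\rangle$, inequality (8) follows.

For achievability, fix $0<\epsilon<\lambda_{\max}$ and put $g(\lambda)=(\lambda-\lambda_{\max}+\epsilon)^+/\epsilon$. Then $\langle g\rangle$ is positive and at least $\langle1_{\{\lambda=\lambda_{\max}\}}\rangle$.

Let $R'<R\le\langle g\rangle$. With probability $g(\nu_i)R'/\langle g\rangle$, measure the sign of $X_i$ and estimate $X_i$ by $\sqrt{2/\pi}\operatorname{sign}(X_i)$. Otherwise discard $X_i$. Each measurement lowers the total error by $\frac2\pi\nu_i\ge\frac2\pi(\lambda_{\max}-\epsilon)$. The rate equals $R'$ for a vector, and tends to $R'$ for a process by Lemma 6. Letting $R'\to R$ gives
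$$
D(R)\le\langle\lambda\rangle-\tfrac2\pi(\lambda_{\max}-\epsilon)R,\qquad R\le\langle g\rangle .
$$
As $\epsilon$ is arbitrary, both statements follow. ∎

### E. Proof of Theorem 3

Let $\delta_b$ be the smallest MSE of a $b$-bit uniform mid-rise quantizer for a standard Gaussian. Then $\delta_0=1$ and $\delta_1=1-2/\pi<0.3634$. By [22], the steps $0.9957$, $0.5860$ and $0.3352$ give
$$
\delta_2<0.1189,\qquad\delta_3<0.0375,\qquad\delta_4<0.0116 .
$$
We claim that
$$
\delta_b\le1.095\cdot2^{-1.6b},\qquad b\ge2. \tag{A7}
$$
The values above cover $b\le4$.

For $b\ge5$, place the outermost levels at $\pm t$ with $t=\frac32\sqrt{b-1}$, so that the step is $\Delta=2t/(2^b-1)<1$. By the Fourier series of its squared error, the infinite uniform quantizer has MSE at most
$$
\frac{\Delta^2}{12}+\frac{\Delta^2}{\pi^2}\sum_{k\ge1}\frac{e^{-2\pi^2k^2/\Delta^2}}{k^2}\le\frac{\Delta^2}{11.9}.
$$
Inputs beyond $\pm t$ contribute at most $2\int_0^\infty y^2\phi(t+y)\,dy\le4\phi(t)/t^3$. For $b=5$ the two bounds sum to less than $0.0039<1.095\cdot2^{-8}$. When $b$ grows by one, they are multiplied by at most $5/16$ and $e^{-9/8}$, respectively. Both factors are below $2^{-1.6}$, which proves (A7).

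Time-sharing attains the piecewise linear interpolation $\delta(\rho)$ of the $\delta_b$ at mean resolution $\rho$. Elementary maximization gives
$$
\max_{0\le y\le1}(0.3634-0.2445y)\,2^{1.6(1+y)}<1.2785<c,
$$
$$
1.095\max_{0\le y\le1}(1-y+2^{-1.6}y)\,2^{1.6y}<1.095\cdot1.164<c .
$$
The first line covers $1\le\rho\le2$, and the second, with (A7), covers $\rho\ge2$. Thus $\delta(\rho)\le c\,2^{-1.6\rho}$ for all $\rho\ge1$.

It follows that every error $d\in(0,1]$ is attainable with mean resolution at most $1.25\,r(d)$.

- If $d\ge\delta_1$, take $\rho=\frac\pi2(1-d)$. Then $\delta(\rho)=d$, and $\rho\le1.25\,\beta(1-d)/\ln2\le1.25\,r(d)$ by convexity of $r$.
- If $d<\delta_1$, take $\rho=1.25\,r(d)>1$. Then $\delta(\rho)\le c\,2^{-2r(d)}=d$.

Given any converter, quantize each $X_i$ in this way with target $d_i$. The distortion does not increase, and by (6) the expected number of bits is at most $1.25\,\mathbb E[L]$. ∎

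### F. Proof of Lemma 2 and Theorem 4

*Lower bound of Lemma 2.* Let $\lambda_0>0$ be a lower bound on the nonzero eigenvalues. For $2\beta\theta<\lambda_0$ we have $D_\theta=W\theta$ and $D_{\rm S}(R_\theta)=W\theta/c$. Now apply (7) with $R=R_\theta$.

*Upper bound of Lemma 2.* We first build a two-stage tree for a standard Gaussian $X$.

In the first stage, $k$ comparisons locate $X$ among $2^k$ equiprobable intervals. If the interval is unbounded, move outward in unit steps until $X$ is enclosed, which takes at most two more comparisons on average. Call the resulting bounded interval $\mathcal J$. The density $\phi$ is monotone on $\mathcal J$.

In the second stage, divide $\mathcal J$ into $m=\lceil|\mathcal J|/\Delta\rceil$ equal cells, and write $m=2^ly$ with $l$ an integer and $1\le y<2$. Use a search tree with leaves at depths $l$ and $l+1$, placing the shallow leaves where $\phi$ is largest. Its mean depth is at most
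$$
l+2(1-1/y)\le\log_2m+0.0861 .
$$
Reconstruction at the midpoints has MSE at most $(1+o(1))\Delta^2/12$ as $\Delta\to0$.

If $\mathcal J$ is one of the bounded equiprobable intervals, then $k+\log_2|\mathcal J|\le-\log_2\phi(x)$ for every $x$ in the next interval outward, which has the same probability. Since $-\log_2\phi$ is positive with mean $\frac12\log_2(2\pi e)$, summation gives
$$
\mathbb E[L]\le\tfrac12\log_2(2\pi e/\Delta^2)+0.0861+(k+2)2^{1-k}+o(1).
$$
We have $(\pi e/6)\,2^{2\cdot0.0861}<1.604$. So for a large fixed $k$, every sufficiently small error $d$ is attainable with $\mathbb E[L]\le\frac12\log_2(1.605/d)$.

Let $g(\lambda)=\min(1,(2\lambda/\lambda_0-1)^+)$ and let $\theta$ be small. With probability $g(\nu_i)$, apply this tree to $X_i$ with $d=\theta/\nu_i$. Otherwise discard $X_i$. The distortion and rate are then at most $W\theta$ and $\langle1_{\{\lambda>0\}}\frac12\log_2(1.605\lambda/\theta)\rangle$. For a process this holds in the limit $T\to\infty$, by Lemma 6. At that rate $D_{\rm S}=W\theta/1.605$, which proves the upper bound. ∎

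*Theorem 4.* Let $\sigma^2=(2\beta-1)D=7D/8$. Apply (4) with $\boldsymbol\Omega_0=\mathbf 0$ and $\mathbf A=\mathbf I/\sigma$. The maximum entropy and linear estimation bounds of Appendix C give
$$
I(Z;\mathbf Y)\ge h(\mathbf X)+\eta-\frac n2\ln\big(2\pi e(D+\sigma^2)\big),\qquad
\mathcal E(\mathbf Y,Z)\le\frac{nD}{D+\sigma^2}=\frac n{2\beta}.
$$
Moreover, $h(\mathbf X|\mathbf Y)=\frac n2\ln(2\pi e\sigma^2)-\eta$. The maximum entropy bound therefore also gives
$$
\mathcal E(\mathbf Y)\ge ne^{-2\eta/n}\ge n-2\eta .
$$
Substituting into (4) yields
$$
\mathbb E[L]\ln2\ge h(\mathbf X)-\frac n2\ln(2\pi eD)+n\Big(\beta-\frac12-\frac12\ln2\beta\Big)-(2\beta-1)\eta .
$$
The bracket equals $\frac12\ln c$, and $\eta\ge0$, so (9) follows.

For i.i.d. entries, $\eta/n=h(X_1+\sigma V_1)-h(X_1)$. This tends to zero with $\sigma$ for every variable with finite variance and finite differential entropy [23], and log-concave variables have both. ∎

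## References

[1] P. Neuhaus, N. Shlezinger, M. Dörpinghaus, Y. C. Eldar, and G. Fettweis, "Task-based analog-to-digital converters," *IEEE Trans. Signal Process.*, vol. 69, pp. 5403–5418, 2021.

[2] N. Shlezinger, Y. C. Eldar, and M. R. D. Rodrigues, "Hardware-limited task-based quantization," *IEEE Trans. Signal Process.*, vol. 67, no. 20, 2019.

[3] N. I. Bernardo, J. Zhu, Y. C. Eldar, and J. Evans, "Design and analysis of hardware-limited non-uniform task-based quantizers," arXiv:2208.07525, 2022.

[4] A. Shevchenko, K. Kögler, H. Hassani, and M. Mondelli, "Fundamental limits of two-layer autoencoders, and achieving them with gradient methods," arXiv:2212.13468, 2022.

[5] J. K. Wolf and J. Ziv, "Transmission of noisy information to a noisy receiver with minimum distortion," *IEEE Trans. Inf. Theory*, vol. 16, no. 4, 1970.

[6] A. Kipnis, Y. C. Eldar, and A. J. Goldsmith, "Fundamental distortion limits of analog-to-digital compression," *IEEE Trans. Inf. Theory*, vol. 64, no. 9, 2018.

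[7] H. Gish and J. N. Pierce, "Asymptotically efficient quantizing," *IEEE Trans. Inf. Theory*, vol. 14, no. 5, 1968.

[8] T. Linder and R. Zamir, "Causal coding of stationary sources and individual sequences with high resolution," *IEEE Trans. Inf. Theory*, vol. 52, no. 2, 2006.

[9] D. L. Neuhoff and D. H. Lee, "On the performance of tree-structured vector quantization," in *Proc. IEEE ICASSP*, 1991.

[10] R. M. Gray and D. L. Neuhoff, "Quantization," *IEEE Trans. Inf. Theory*, vol. 44, no. 6, 1998.

[11] J. Chataignon and S. Rini, "Comparison-limited vector quantization," arXiv:1905.05401, 2019.

[12] A. Kipnis and J. C. Duchi, "Mean estimation from one-bit measurements," arXiv:1901.03403, 2019.

[13] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, no. 10, 1980.

[14] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 4, 2005.

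[15] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[16] J. H. Conway and N. J. A. Sloane, "Voronoi regions of lattices, second moments of polytopes, and quantization," *IEEE Trans. Inf. Theory*, vol. 28, no. 2, 1982.

[17] R. Zamir and M. Feder, "On lattice quantization noise," *IEEE Trans. Inf. Theory*, vol. 42, no. 4, 1996.

[18] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.

[19] L. A. Caffarelli, "Monotonicity properties of optimal transportation and the FKG and related inequalities," *Commun. Math. Phys.*, vol. 214, 2000.

[20] D. Bakry and M. Ledoux, "Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator," *Invent. Math.*, vol. 123, 1996.

[21] M. Kac, W. L. Murdock, and G. Szegő, "On the eigen-values of certain Hermitian forms," *J. Rational Mech. Anal.*, vol. 2, 1953.

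[22] J. Max, "Quantizing for minimum distortion," *IRE Trans. Inf. Theory*, vol. 6, no. 1, 1960.

[23] T. Linder and R. Zamir, "On the asymptotic tightness of the Shannon lower bound," *IEEE Trans. Inf. Theory*, vol. 40, no. 6, 1994.
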